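\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ban}{\mathrm{Ban}}
\newcommand{\Nrm}{\mathrm{Nrm}}
\newcommand{\SNrm}{\mathrm{SNrm}}
\newcommand{\XNrm}{\mathrm{XNrm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\injdim}{\operatorname{inj.dim}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
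\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Injective Banach modules over arbitrary Banach rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every seminormed ring, which of its categories of seminormed, normed, and Banach modules have enough injectives. The quasi-abelian category of all Banach modules over a Banach ring $R$ has enough injectives if and only if $R$ is, up to equivalence of norms, a real Banach algebra. This answers a question of Kelly. More strongly, we prove that a Banach module of finite injective dimension over any Banach ring is isomorphic to a real Banach space. As an application, every non-zero $p$-Banach space has infinite injective dimension amongst $p$-Banach spaces when $0<p<1$. For non-Archimedean Banach modules we describe the injectives explicitly and construct injective envelopes.
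\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every real or complex Banach space embeds isometrically in a space $\ell^{\infty}(\Gamma)$, and these spaces are injective by the Hahn--Banach Theorem. Non-Archimedean Banach spaces over a valued field also embed in injective ones \cite[Lemma A.42]{BK}.

Kelly \cite{K} asked whether the quasi-abelian category $\Ban_R$ of Banach modules and bounded morphisms has enough injectives for every Banach ring $R$. The main result in this direction, \cite[Theorem 1.1]{K}, is that the subcategory $\Ban_R^{nA}$ of non-Archimedean modules has enough injectives when $R$ is non-Archimedean. The Archimedean categories, meaning those in which no ultrametric inequality is imposed on the modules, were left open \cite[Remark 1.4]{K}. So was the injectivity of the Banach group $\RR/\ZZ$ \cite[Example 5.4]{K}.

Here we settle the question for all twelve categories of modules over a seminormed ring $R$ considered in \cite{K}. The following table records when there are enough injectives. In it, $\widehat R$ denotes the separated completion of $R$.

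\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{4.1cm}|p{4.1cm}}
 & bounded morphisms & non-expanding morphisms\\ \hline
$\SNrm_R$, $\Ban_R$ & iff $\widehat R$ is a real Banach algebra for an equivalent norm & iff $\widehat R$ is a real Banach algebra for its own norm\\ \hline
$\SNrm^{nA}_R$, $\Ban^{nA}_R$ & always & always\\ \hline
$\Nrm_R$, $\Nrm^{nA}_R$ & iff the category is zero & iff the category is zero
\end{tabular}
\end{center}

\subsection{Obstructing and constructing injectives}

\subsubsection{The Archimedean obstruction}
The Archimedean case is governed by the \textit{stable seminorm} $\|m\|_{\st}=\lim_n\|nm\|/n$.

\begin{theorem}[Theorems \ref{thm:embedding} and \ref{thm:enough}]\label{intro:arch}
Let $R$ be a Banach ring. A Banach $R$-module has an admissible monomorphism into an injective object of $\Ban_R$ if and only if its norm is equivalent to its stable seminorm. Moreover, the following are equivalent.
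\begin{enumerate}
\item The category $\Ban_R$ has enough injectives.
\item The ring $R$ is a real Banach algebra for an equivalent norm.
\item The element $2$ is invertible in $R$, and $\sup_{k\ge0}2^k|2^{-k}|<\infty$.
\end{enumerate}
\end{theorem}

In particular $\Ban_{\ZZ}$ does not have enough injectives, and $\RR/\ZZ$ does not even embed in an injective. Allowing $K$-injective resolutions does not help (Corollary \ref{cor:adjoint}).

The closest earlier negative result that we know of is due to Cabello S\'anchez, Garbuli\'nska-W\k{e}grzyn, and Kubi\'s: for $0<p<1$ there is no non-zero injective $p$-Banach space (\cite[Section 5]{CGK}, see also \cite[Section 2.9]{CC}). This is the case $R=(\RR,|-|^p)$. From that setting we borrow the idea of testing injectivity against a function space over a very large probability space. We combine it with a version of the Hartman--Mycielski embedding of a group into its group of step functions \cite{HM}.

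\subsubsection{Injective dimension}
The category $\Ban_R$ has enough projectives, so the groups $\Ext^j_R(X,M)$ and the injective dimension $\injdim_R M$ are defined in any case. One might hope that the obstruction above disappears in high degrees. It does not. Write $M_{\RR}$ for the separated completion of $M\otimes_{\ZZ}\QQ$ in the stable seminorm. This is a Banach module over the real Banach algebra $R_{\RR}$.

\begin{theorem}[Theorem \ref{thm:dimension}]\label{intro:dim}
Let $M$ be a Banach module over a Banach ring $R$. If the natural map $M\to M_{\RR}$ is not an isomorphism, then $\injdim_RM=\infty$. If it is an isomorphism, then $\injdim_RM=\injdim_{R_{\RR}}M_{\RR}$.
\end{theorem}

It follows that, for $0<p<1$, no functor $\Ext^j(-,M)$ with $M\neq0$ vanishes on the category of $p$-Banach spaces. For comparison, $\Ext^2(\ell^1,\RR)$ is shown to be non-zero in the category of quasi-Banach spaces in \cite{CCCFG}, and particular Banach spaces of infinite injective dimension appear in \cite{CCG}. Theorem \ref{intro:dim} reduces the computation of injective dimensions to the case of real Banach algebras. We do not address that case, which includes the open problem of computing the injective dimension of $c_0$ (see \cite{LS}).

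\subsubsection{Injectives by coinduction}
The proof of \cite[Theorem 1.1]{K} goes through deconstructibility and the small object argument. Our positive results instead adapt the algebraic construction of Eckmann and Schopf \cite{ES}, and this identifies the injectives. In the non-Archimedean setting the role of the scalar field is played by $\QQ/\ZZ$ with the trivial norm.

\begin{theorem}[Theorem \ref{thm:na} and Proposition \ref{prop:envelope}]
For every seminormed ring $R$, the category $\Ban_R^{nA}$ has enough injectives. They are the retracts of $\ell^\infty$-products of rescalings of the module of bounded additive maps $R\to\QQ/\ZZ$. Every object has an injective envelope in the non-expanding category.
\end{theorem}

\subsection{Structure}
Section \ref{sec:modules} fixes conventions and treats the stable seminorm. In Section \ref{sec:coinduction} we construct injectives, and deal with the non-Archimedean case. In Section \ref{sec:obstructions} we show that this construction accounts for all injectives in the remaining cases, which completes the table. Section \ref{sec:dimension} contains the proof of Theorem \ref{intro:dim}.

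\begin{remark}
The last row of the table contradicts the normed case of \cite[Corollary 4.26 and Theorem 5.7]{K}. We locate the discrepancy in Remark \ref{rem:gap}. The seminormed and Banach cases of those results, and in particular \cite[Theorem 1.1]{K}, are unaffected.
\end{remark}

\section{Seminormed modules and the stable seminorm}\label{sec:modules}

\subsection{Conventions}
We use the definitions of \cite[Section 4]{K}. A \textit{seminormed ring} is a unital ring $R$ with a subadditive and submultiplicative function $|-|:R\to\RR_{\ge0}$ such that $|0|=0$ and $|-1|\le1$. In particular $|1|\le1$. The zero ring is allowed, and counts as a real Banach algebra.

A \textit{seminormed module} is a right $R$-module $M$ with a subadditive function $\|-\|:M\to\RR_{\ge0}$ such that $\|mr\|\le\|m\||r|$. It is \textit{non-Archimedean} if $\|m+m'\|\le\max\{\|m\|,\|m'\|\}$. We give $\ZZ$ the Euclidean norm, so that seminormed $\ZZ$-modules are seminormed abelian groups. We write $\widehat M$ for the separated completion of $M$, and $M_\delta$ for $M$ with its seminorm multiplied by $\delta>0$.

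The categories of seminormed, normed, and Banach modules with bounded morphisms are $\SNrm_R$, $\Nrm_R$, and $\Ban_R$. A superscript $nA$ restricts to non-Archimedean modules, and a superscript $\le1$ restricts to non-expanding morphisms. In the non-expanding categories the product $\prod^{\le1}$ consists of the bounded families, with the supremum seminorm. The coproduct $\coprod^{\le1}$ in $\Ban_R^{\le1}$ is the $\ell^1$-sum.

Each of these categories carries its quasi-abelian or parabelian structure \cite[Theorem 4.11 and Lemma 4.12]{K}, in which the \textit{admissible monomorphisms} are the kernels. In the non-expanding categories these are the isometric embeddings, that is, the injective seminorm-preserving morphisms. In the bounded categories they are the injective morphisms $f$ satisfying $\|x\|\le C\|f(x)\|$ for some $C$. For normed and Banach modules one requires in addition that the image be closed \cite[Proposition 4.9]{K}. An object $I$ is \textit{injective} if morphisms to $I$ extend along admissible monomorphisms.

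Retracts of injectives are injective. In the non-expanding categories, so are rescalings and products of injectives.

\begin{lemma}[cf. the proof of {\cite[Theorem 5.7]{K}}]\label{lem:rescale}
An injective object $I$ of one of the non-expanding categories is injective in the corresponding bounded category.
\end{lemma}

\begin{proof}
Up to isomorphism, an admissible monomorphism is the inclusion of a submodule $X\subset Y$ with the induced seminorm. A morphism $X\to I$ with bound $C>0$ is non-expanding on $X_C$, and therefore extends to $Y_C$.
\end{proof}

\subsection{The stable seminorm}
For seminormed groups the constructions of this subsection are standard; see, for example, \cite[Section 2]{N} and \cite{KR}. For $m\in M$ the sequence $\|nm\|$ is subadditive, so we may define
$$\|m\|_{\st}=\lim_{n\to\infty}\frac{\|nm\|}{n}=\inf_{n\ge1}\frac{\|nm\|}{n}.$$
This is a seminorm, and for $k\in\ZZ$ and $r\in R$ it satisfies
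\begin{equation}\label{eq:stable}
\|m\|_{\st}\le\|m\|,\qquad\|km\|_{\st}=|k|_{\RR}\|m\|_{\st},\qquad\|mr\|_{\st}\le\|m\|_{\st}|r|_{\st}.
\end{equation}
The last inequality comes from the identity $n^2(mr)=(nm)(nr)$.

The formula $\|m\otimes\frac1k\|=\frac1k\|m\|_{\st}$, for $k\ge1$, therefore defines a seminorm on $M\otimes_{\ZZ}\QQ$. Its separated completion $M_{\RR}$ is a real Banach space, and the natural map $\eta_M:M\to M_{\RR}$ satisfies $\|\eta_M(m)\|=\|m\|_{\st}$. By \eqref{eq:stable}, $R_{\RR}$ is a real Banach algebra and $M_{\RR}$ is a Banach $R_{\RR}$-module.

\begin{lemma}\label{lem:realification}
\begin{enumerate}
\item A bounded additive map $f$ from $M$ to a real Banach space factors uniquely through a bounded $\RR$-linear map on $M_{\RR}$, which has the same norm.
\item If $f:X\to Y$ is an isometric embedding (resp. an admissible monomorphism), then so is $f_{\RR}:X_{\RR}\to Y_{\RR}$.
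\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $\|f(m)\|=\|f(nm)\|/n\le\|f\|\|nm\|/n$ for all $n$, so $\|f(m)\|\le\|f\|\|m\|_{\st}$. Now extend by $\QQ$-linearity and continuity. For (2), inequalities $c\|x\|\le\|f(x)\|\le C\|x\|$ pass to the stable seminorms on applying them to $nx$. They then pass to $X\otimes\QQ$ and to its completion.
\end{proof}

\begin{definition}
A seminormed module $M$ is \textit{undistorted} if there is a constant $C$ such that $\|m\|\le C\|m\|_{\st}$ for all $m\in M$. It is \textit{homogeneous} if one can take $C=1$. A Banach module $M$ is \textit{real} if $\eta_M$ is an isomorphism in $\Ban_R$.
\end{definition}

\begin{lemma}\label{lem:real}
A Banach module $M$ is real if and only if multiplication by each integer $n\ge1$ is bijective on $M$, and there is a constant $C$ with $\|m/n\|\le C\|m\|/n$ for all $m$ and $n$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, then $\|m\|\le C\|nm\|/n$ for all $n$, so $M$ is undistorted. Hence $\eta_M$ is an isomorphism onto a closed submodule of $M_{\RR}$. This submodule is dense, since $M=M\otimes\QQ$.
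\end{proof}

\subsection{Rings all of whose modules are undistorted}

\begin{proposition}\label{prop:rings}
The following are equivalent for a seminormed ring $R$.
\begin{enumerate}
\item The ring $\widehat R$ is a real Banach algebra for an equivalent norm (resp. for its own norm).
\item The element $2$ is invertible in $\widehat R$, and $\sup_{k\ge0}2^k|2^{-k}|<\infty$ (resp. $|2^{-1}|\le\frac12$).
\item Every seminormed $R$-module is undistorted (resp. homogeneous).
\item Every Banach $R$-module is undistorted (resp. homogeneous).
\end{enumerate}
\end{proposition}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are clear. Assume (2), and put $C=\sup_k2^k|2^{-k}|$. Note that $C\le1$ if $|2^{-1}|\le\frac12$. Computing in the $\widehat R$-module $\widehat M$ gives
$$\|m\|\le\|2^km\|\,|2^{-k}|\le C\,\|2^km\|/2^k.$$
Letting $k\to\infty$ proves (3).

Assume (4), and put $A=\widehat R$. Since $A$ is undistorted (resp. homogeneous), the ring homomorphism $\eta_A:A\to A_{\RR}$ is an isomorphism (resp. an isometry) onto a closed submodule. In the Banach module $Q=A_{\RR}/\eta_A(A)$, the image of $A\otimes\QQ$ is a dense torsion subgroup. The stable seminorm is continuous and vanishes on torsion elements, so it vanishes on $Q$. As $Q$ is undistorted, we get $Q=0$. This proves (1).
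\end{proof}

\section{Injectives by coinduction}\label{sec:coinduction}

We treat the two settings in parallel. In the Archimedean setting, let $\DD=\RR$. In the non-Archimedean setting, let $\DD=\QQ/\ZZ$, with every non-zero element having norm $1$. In both cases $\DD$ is a Banach $\ZZ$-module.

\subsection{Two Hahn--Banach theorems for groups}
The first part of the next lemma is well known (cf. \cite[Section 2]{N} and \cite[Lemma 2.5]{BFS}).

\begin{lemma}\label{lem:HB}
\begin{enumerate}
\item The group $\DD=\RR$ is injective in $\SNrm_{\ZZ}^{\le1}$. For each element $m$ of a seminormed group $M$ there is a non-expanding $f:M\to\DD$ with $\|f(m)\|=\|m\|_{\st}$.
\item The group $\DD=\QQ/\ZZ$ is injective in $\SNrm_{\ZZ}^{nA,\le1}$. For each element $m$ of a non-Archimedean seminormed group $M$ with $\delta=\|m\|>0$, there is a non-expanding $f:M\to\DD_\delta$ with $\|f(m)\|=\|m\|$.
\end{enumerate}
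\end{lemma}

\begin{proof}
By Lemma \ref{lem:realification}, both claims of (1) reduce to the Hahn--Banach Theorem for real Banach spaces.

If $M$ is non-Archimedean, then $M^{<\delta}=\{x:\|x\|<\delta\}$ is a subgroup. A homomorphism $M\to\DD_\delta$ is non-expanding precisely if it vanishes on $M^{<\delta}$. An isometric embedding $X\to Y$ induces an injection $X/X^{<1}\to Y/Y^{<1}$, and an element of seminorm $\delta$ is non-zero in $M/M^{<\delta}$. Both claims of (2) now follow, because $\QQ/\ZZ$ is an injective cogenerator of the category of abelian groups.
\end{proof}

\subsection{Cofree modules}

\begin{construction}
Let $R^{\vee}$ be the group of bounded additive maps $\phi:R\to\DD$, with the operator norm and the action $(\phi r)(r')=\phi(rr')$. This is a Banach $R$-module. It is a real Banach space in the Archimedean setting, and it is non-Archimedean in the non-Archimedean setting. We call a module \textit{cofree} if it has the form $\prod^{\le1}_i(R^{\vee})_{\delta_i}$.

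Let $M$ be a seminormed module, assumed non-Archimedean in the non-Archimedean setting. Define
$$e_M:M\to E(M)=\prod\nolimits^{\le1}_{(\delta,f)}(R^{\vee})_\delta,\qquad e_M(m)_{(\delta,f)}(r)=f(mr).$$
Here the product is over all $\delta>0$ and all non-expanding additive maps $f:M\to\DD_\delta$.
\end{construction}

\begin{proposition}\label{prop:cofree}
In the Archimedean (resp. non-Archimedean) setting, cofree modules are injective in all six Archimedean (resp. non-Archimedean) categories. Moreover $\|e_M(m)\|=\|m\|_{\st}$ (resp. $\|e_M(m)\|=\|m\|$) for all $m\in M$.
\end{proposition}

\begin{proof}
To a bounded additive map $f:M\to\DD$ associate the $R$-linear map $\tilde f:M\to R^{\vee}$ given by $\tilde f(m)(r)=f(mr)$. This is a natural bijection onto the bounded $R$-linear maps, with inverse given by evaluation at $1$. We have $\|\tilde f\|\le\|f\|$ since $\|mr\|\le\|m\||r|$, and $\|f\|\le\|\tilde f\|$ since $|1|\le1$.

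By Lemma \ref{lem:HB}, $R^{\vee}$ is therefore injective in the non-expanding seminormed category, and so is every cofree module. Admissible monomorphisms of normed or Banach modules are admissible as morphisms of seminormed modules. Together with Lemma \ref{lem:rescale}, this proves the first claim.

The map $e_M$ is non-expanding, and evaluation at $1$ gives $\|e_M(m)\|\ge\|f(m)\|$ for every index $(\delta,f)$. Thus Lemma \ref{lem:HB} gives the required lower bounds. In the Archimedean setting $E(M)$ is a real Banach space, so $\|e_M(m)\|\le\|m\|_{\st}$ by Lemma \ref{lem:realification}.
\end{proof}

The map $e_M$ kills elements of seminorm zero, so in the seminormed categories we need one more factor. By a \textit{null injective} we mean an injective module over the abstract ring $R$, equipped with the zero seminorm. Every linear map into such a module is non-expanding, so it is injective in all four seminormed categories. For each $M$ choose an injective linear map $M\to E_0(M)$ to a null injective. Then
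$$\tilde e_M:M\to E(M)\times E_0(M)$$
is an injective map to an injective object, and $\|\tilde e_M(m)\|=\|e_M(m)\|$.

\subsection{The non-Archimedean case}

\begin{theorem}\label{thm:na}
For every seminormed ring $R$, the categories $\Ban_R^{nA}$, $\Ban_R^{nA,\le1}$, $\SNrm_R^{nA}$, and $\SNrm_R^{nA,\le1}$ have enough injectives. In the Banach categories the injectives are the retracts of cofree modules. In the seminormed categories they are the retracts of products of a cofree module with a null injective.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cofree}, the map $e_M$ in the Banach case, and $\tilde e_M$ in the seminormed case, is an isometric embedding into an injective. In the Banach case its image is complete, hence closed. If $M$ is injective, the embedding splits.
\end{proof}

\subsection{Injective envelopes}
Let $\mathcal C$ be $\Ban_R^{\le1}$ or $\Ban_R^{nA,\le1}$. An isometric embedding $M\to N$ in $\mathcal C$ is \textit{essential} if every morphism $N\to Z$ in $\mathcal C$ that is isometric on $M$ is isometric. An \textit{injective envelope} is an essential embedding into an injective. For modules over Banach algebras the next result is due to Hamana \cite{H}. The proof uses two classical devices, maximal essential extensions and minimal seminorms.

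\begin{proposition}\label{prop:envelope}
Every object $M$ of $\Ban_R^{nA,\le1}$, and every homogeneous object $M$ of $\Ban_R^{\le1}$, has an injective envelope. It is unique up to an isometric isomorphism fixing $M$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:cofree} we may regard $M$ as a closed submodule of an injective $E$. The closure of the union of a chain of essential extensions of $M$ in $E$ is essential. Hence there is a maximal closed submodule $N\subset E$ that is essential over $M$.

Consider the module seminorms $p\le\|-\|$ on $E$ that agree with $\|-\|$ on $N$, taken non-Archimedean in the non-Archimedean setting. The pointwise infimum of a chain of these is another one, so there is a minimal such $p$. Let $q:E\to N'$ be the separated completion with respect to $p$. The isometric embedding $q|_N$ is essential. Indeed, if $f:N'\to Z$ is non-expanding and isometric on $q(N)$, then $\|fq(-)\|=p$ by minimality.

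Since $E$ is injective, there is a non-expanding $t:N'\to E$ such that $tq|_N$ is the inclusion. It follows that $t$ is isometric. Then $t(N')$ is closed, and essential over $N$ and hence over $M$, so $t(N')=N$. Thus $tq$ retracts $E$ onto $N$, and $N$ is injective.

Given two envelopes $N_1$ and $N_2$, the identity of $M$ extends to a morphism $N_1\to N_2$. This is isometric, and so has a retraction. The retraction is isometric on $M$, hence isometric, and the two maps are mutually inverse.
\end{proof}

\section{Obstructions to injectivity}\label{sec:obstructions}

Say that a set $\Lambda$ is \textit{large for} a set $J$ if $\Lambda$ is infinite and has strictly greater cardinality than $J$. In this case every map from a cofinite subset of $\Lambda$ to $J$ has an infinite fibre.

\subsection{Modules of step functions}

\begin{construction}
Equip $\Omega=[0,1)^\Lambda$ with the product of Lebesgue measures. A function $g$ on $\Omega$ is a \textit{step function} if there are a finite set $\Lambda_0\subset\Lambda$ and an integer $N\ge1$ such that $g(\omega)$ depends only on the integers $\lfloor N\omega_\alpha\rfloor$ for $\alpha\in\Lambda_0$. For a seminormed module $M$, let $S_\Lambda(M)$ be the module of step functions $\Omega\to M$, with
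$$\|g\|=\int_\Omega\|g(\omega)\|\,d\omega.$$
The integral is just a finite average. We identify $M$ with the submodule of constant functions; this is an isometric embedding. If $M$ is Banach, we write $L_\Lambda(M)$ for the completion of $S_\Lambda(M)$. Then $M\to L_\Lambda(M)$ is an admissible monomorphism in $\Ban_R^{\le1}$ and in $\Ban_R$.
\end{construction}

We write $\xi_{\alpha,n}\in S_\Lambda(\ZZ)$ for the indicator function of $\{\omega:\omega_\alpha<1/n\}$. Step functions that depend on disjoint sets of coordinates are independent random variables.

\begin{lemma}\label{lem:martingale}
Let $T:S_\Lambda(M)\to J$ be a bounded additive map to a seminormed group, with $\Lambda$ large for $J$. Then $\|T(m)\|\le\|T\|\,\|m\|_{\st}$ for all $m\in M$.
\end{lemma}

\begin{proof}
Write $\xi_\alpha=\xi_{\alpha,2}$, and put $g_0=m$. Suppose that $g_{k-1}$ has been defined. As $\Lambda$ is large for $J$, there are distinct indices $\alpha_k,\beta_k$, different from all indices chosen before, such that $T(\xi_{\alpha_k}g_{k-1})=T(\xi_{\beta_k}g_{k-1})$. Put
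$$\zeta_k=1+\xi_{\alpha_k}-\xi_{\beta_k},\qquad g_k=\zeta_kg_{k-1}.$$
Then $T(g_k)=T(g_{k-1})$, so $T(g_k)=T(m)$ for all $k$.

The $\zeta_k$ are independent, and take the values $0,1,2$ with probabilities $\frac14,\frac12,\frac14$. Hence $\zeta_1\cdots\zeta_k$ equals $2^i$ with probability $\binom ki4^{-i}2^{-(k-i)}$ for $0\le i\le k$, and is zero otherwise. Therefore
$$\|g_k\|=2^{-k}\sum_{i=0}^k\binom ki\frac{\|2^im\|}{2^i}.$$
The weights $2^{-k}\binom ki$ sum to $1$, and tend to $0$ as $k\to\infty$ for each fixed $i$. Since $\|2^im\|/2^i\to\|m\|_{\st}$, we get $\|g_k\|\to\|m\|_{\st}$. The claim follows from $\|T(m)\|\le\|T\|\|g_k\|$.
\end{proof}

\subsection{The Archimedean case}
In this subsection $R$ is any seminormed ring, and $\XNrm$ stands for either $\SNrm$ or $\Ban$.

\begin{theorem}\label{thm:embedding}
\begin{enumerate}
\item An object of $\XNrm_R$ (resp. $\XNrm_R^{\le1}$) has an admissible monomorphism into an injective if and only if it is undistorted (resp. homogeneous).
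\item The injectives of $\Ban_R$ and of $\Ban_R^{\le1}$ are the retracts, in the respective category, of cofree modules. In particular they are real. The injectives of $\SNrm_R$ and of $\SNrm_R^{\le1}$ are the retracts of products of a cofree module with a null injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u:M\to I$ be an admissible monomorphism into an injective, with $\|m\|\le C\|u(m)\|$. Choose $\Lambda$ large for $I$. Extend $u$ to a morphism $T$ on $S_\Lambda(M)$ in the seminormed case, or on $L_\Lambda(M)$ in the Banach case. Lemma \ref{lem:martingale} gives
$$\|m\|\le C\|T(m)\|\le C\|T\|\,\|m\|_{\st}.$$
Thus $M$ is undistorted. In the non-expanding categories we can take $C=1$, and $\|T\|\le1$, so $M$ is homogeneous.

Conversely, let $M$ be undistorted (resp. homogeneous). By Proposition \ref{prop:cofree}, $e_M$ in the Banach case, and $\tilde e_M$ in the seminormed case, is an admissible monomorphism into an injective. This proves (1).

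If $M$ is injective, then (1) applies to the identity of $M$. So $e_M$, or $\tilde e_M$, is admissible, and hence splits. This proves (2), since a retract of a real module is real.
\end{proof}

\begin{theorem}\label{thm:enough}
The following are equivalent.
\begin{enumerate}
\item The category $\XNrm_R$ (resp. $\XNrm_R^{\le1}$) has enough injectives.
\item The ring $\widehat R$ is a real Banach algebra for an equivalent norm (resp. for its own norm).
\item The element $2$ is invertible in $\widehat R$, and $\sup_{k\ge0}2^k|2^{-k}|<\infty$ (resp. $|2^{-1}|\le\frac12$).
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:embedding} (1) with Proposition \ref{prop:rings}.
\end{proof}

\begin{corollary}\label{cor:nonzero}
If $|n\cdot1_R|=n$ for all integers $n\ge1$, then $\Ban_R$ has a non-zero injective. Otherwise the stable seminorm vanishes on every $R$-module, and $0$ is the only injective in $\Ban_R$.
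\end{corollary}

\begin{proof}
In the first case $\|e_R(1)\|=|1|_{\st}=1$, so $E(R)\ne0$. Otherwise $|1|_{\st}<1$. By \eqref{eq:stable} we have $\|m\|_{\st}\le\|m\|_{\st}|1|_{\st}$, so $\|m\|_{\st}=0$ for all $m$. Hence no non-zero Banach module is undistorted.
\end{proof}

\begin{example}
For $R=\ZZ$ the cofree modules are, up to isometry, the spaces $\ell^\infty(\Gamma)$. Thus the injective objects of $\Ban_{\ZZ}$ are, up to isomorphism, the injective real Banach spaces. A group with a torsion element of positive seminorm embeds in no injective of $\SNrm_{\ZZ}$ or $\Ban_{\ZZ}$. This applies to $\RR/\ZZ$, and answers the question in \cite[Example 5.4]{K}.
\end{example}

\begin{example}
If $R$ is non-Archimedean, for instance $\ZZ_p$ or $\QQ_p$, then $|2|\le1$. So $\Ban_R$ has no non-zero injective, although its full subcategory $\Ban_R^{nA}$ has enough injectives.
\end{example}

\begin{example}
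The two cases of Theorem \ref{thm:enough} are different. Let $R$ be $\RR$ with the norm $|x|'=\min_{a\in\ZZ}(|a|+2|x-a|)$. It is submultiplicative, because $(a+t)(b+u)=ab+(au+bt+tu)$ and
$$|ab|+2|au+bt+tu|\le(|a|+2|t|)(|b|+2|u|).$$
We have $|x|\le|x|'\le2|x|$ and $|-1|'=|\frac12|'=1$. Hence $\Ban_R$ has enough injectives, while $\Ban_R^{\le1}$ does not.
\end{example}

\subsection{$K$-injective resolutions}
We index complexes cohomologically, so our bounded below derived category $\mathrm D^+$ is the category $\mathrm D_-$ of \cite{K}. Acyclicity and quasi-isomorphisms are meant in the sense of exact categories \cite[Section 10]{B}.

\begin{proposition}\label{prop:Kinj}
Let $M$ be a Banach module, and let $u:M\to J^\bullet$ be a quasi-isomorphism of complexes in $\Ban_R$. Suppose that every chain map from a bounded acyclic complex to $J^\bullet$ is null-homotopic. Then $M$ is undistorted.
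\end{proposition}

\begin{proof}
The cone of $u$ is acyclic. Its differential $M\oplus J^{-1}\to J^0$ is therefore an admissible epimorphism followed by an admissible monomorphism. The kernel of this differential is the image of $J^{-2}$, which lies in $0\oplus J^{-1}$. Hence there is a constant $C$ with
$$\|m\|\le C\|u(m)+dx\|\qquad\text{for all }m\in M,\ x\in J^{-1}.$$
Let $L=L_\Lambda(M)$, with $\Lambda$ large for $J^0$. The map from $M$ to the complex $[L\to L/M]$ has bounded acyclic cone, so $u$ factors through it up to homotopy. This gives morphisms $T:L\to J^0$ and $h:M\to J^{-1}$ with $T|_M=u+dh$. By Lemma \ref{lem:martingale}, $\|m\|\le C\|T(m)\|\le C\|T\|\|m\|_{\st}$.
\end{proof}

\begin{corollary}\label{cor:adjoint}
The localisation $\mathrm K^+(\Ban_R)\to\mathrm D^+(\Ban_R)$ has a right adjoint if and only if $\widehat R$ is a real Banach algebra for an equivalent norm.
\end{corollary}

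\begin{proof}
If there are enough injectives, then injective resolutions provide a right adjoint. Conversely, a right adjoint of a Verdier quotient is fully faithful, and its values are right orthogonal to the kernel. Since $\Ban_R$ is idempotent complete, the kernel here consists exactly of the acyclic complexes. So the unit of the adjunction at a module $M$ is a quasi-isomorphism as in Proposition \ref{prop:Kinj}. Every Banach module is then undistorted, and Proposition \ref{prop:rings} applies.
\end{proof}

\begin{remark}
In \cite[Section 5]{K} the quasi-abelian structure $\mathcal Q_{\max}$ is approximated by exact structures $\mathcal Q_\kappa$ with enough injectives; for relative injectives amongst $p$-Banach spaces see \cite{T}. Suppose that $R$ fails the condition of Corollary \ref{cor:adjoint}, and let $\mathcal Q$ be any exact structure on $\Ban_R$ with enough injectives. Then $\mathrm D^+(\Ban_R,\mathcal Q)\to\mathrm D^+(\Ban_R,\mathcal Q_{\max})$ has no right adjoint, since right adjoints compose. In particular, such an approximation never terminates.
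\end{remark}

\subsection{The case of normed modules}
For normed modules there is a further obstruction, which is present in the non-Archimedean setting too.

\begin{theorem}\label{thm:normed}
Let $\mathcal C$ be one of $\Nrm_R$, $\Nrm_R^{\le1}$, $\Nrm_R^{nA}$, or $\Nrm_R^{nA,\le1}$. The injectives of $\mathcal C$ are precisely the injectives of the corresponding category of Banach modules. If $\mathcal C$ has a non-zero object, then it does not have enough injectives.
\end{theorem}

\begin{proof}
Let $I$ be injective in $\mathcal C$, and let $v\in\widehat I$. We show that $v\in I$. Choose $\Lambda$ large for $I$. Let $\Delta$ be the set of ordered pairs of distinct elements of $\Lambda$, and let $\Delta^*$ be the set of finite sequences in $\Delta$. Writing $\ell(t)$ for the length of $t\in\Delta^*$, put
$$W=\prod\nolimits^{\le1}_{(t,\alpha)\in\Delta^*\times\Lambda}\widehat I_{2^{-\ell(t)}}.$$
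Let $x_{t,\alpha}\in W$ have entry $v$ at $(t,\alpha)$ and $0$ elsewhere. For an infinite sequence $b=(\alpha_k,\beta_k)_{k\ge0}$ in $\Delta$, let $b|k$ be its initial segment of length $k$, and set
$$w_b=\sum_{k\ge0}\left(x_{b|k,\alpha_k}-x_{b|k,\beta_k}\right)\in W.$$
Let $Y\subset\widehat I\times W$ be the submodule generated algebraically by $I\times0$, all $(0,x_{t,\alpha})$, and all $(v,w_b)$. With the maximum norm it is an object of $\mathcal C$.

We claim that $Y\cap(\widehat I\times0)=I\times0$. Suppose that a finite sum $\sum x_{t,\alpha}r_{t,\alpha}+\sum w_br_b$ vanishes, the sequences $b$ being distinct. Choose $k$ greater than the length of each $t$ that occurs, and so large that the segments $b|k$ are distinct. For each $b$ that occurs, the entry of the sum at $(b|k,\alpha_k)$ is $vr_b$. So every $vr_b$ is zero, which proves the claim.

Thus $I\times0$ is closed in $Y$, and there is a bounded retraction $\pi:Y\to I$. Since $\Lambda$ is large for $I$, we can choose $b$ recursively so that $\pi(0,x_{b|k,\alpha_k})=\pi(0,x_{b|k,\beta_k})$ for all $k$. Let $w^{(l)}$ be the partial sums of $w_b$, and let $v_l\in I$ converge to $v$. Then $(v_l,w^{(l)})$ converges to $(v,w_b)$ in $Y$, and $\pi(v_l,w^{(l)})=v_l$. Hence $v=\pi(v,w_b)\in I$.

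So $I$ is complete, and it is then injective in the Banach category. Conversely, injective Banach modules are retracts of cofree modules by Theorems \ref{thm:na} and \ref{thm:embedding}. They are therefore injective in $\mathcal C$.

Finally, a closed submodule of a complete module is complete. If $M\ne0$ is in $\mathcal C$, then the finitely supported sequences in $\prod^{\le1}_{k\ge0}M_{2^{-k}}$ form an incomplete object of $\mathcal C$. It has no admissible monomorphism into an injective.
\end{proof}

\begin{remark}\label{rem:gap}
The normed case of \cite[Theorem 5.7]{K} relies on \cite[Lemma 4.25 (3)]{K}, which asserts that the union of a chain of admissible subobjects of a normed module is admissible. Such a union is isometrically embedded, but it need not be closed. The finitely supported sequences at the end of the previous proof are an example.
\end{remark}

\section{Injective dimension}\label{sec:dimension}

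In this section $R$ is a Banach ring, and we work in $\Ban_R$. To prove Theorem \ref{intro:dim} we run an argument like that of Lemma \ref{lem:martingale} on cocycles instead of morphisms. Additivity then holds only up to coboundaries, and we must be able to sum the resulting errors.

\subsection{Projective resolutions with bounds}
For a Banach module $X$, let $F(X)=\coprod^{\le1}_{x\in X\setminus\{0\}}R_{\|x\|}$. Write $[x]$ for the basis element indexed by $x$, and put $[0]=0$. A morphism $F(X)\to Y$ of norm at most $C$ is the same thing as a family of elements $y_x\in Y$ with $\|y_x\|\le C\|x\|$. In particular $F(X)$ is projective. The morphism $F(X)\to X$, $[x]\mapsto x$, is non-expanding. It is an admissible epimorphism because $\|[x]\|\le\|x\|$.

Define recursively
$$Z_0(X)=X,\qquad P_j(X)=F(Z_j(X)),\qquad Z_{j+1}(X)=\mathrm{Ker}(P_j(X)\to Z_j(X)).$$
This gives a projective resolution $P(X)$ with non-expanding differential $\partial$. Every element of $Z_j(X)$ has a preimage in $P_j(X)$ of no greater norm. Consequently, a morphism $F(X')\to Z_j(X)$ lifts to $P_j(X)$ with no increase in norm. Terms and maps with negative index are understood to be zero.

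The groups $\Ext_R^j(X,M)$ are the cohomology groups of $\Hom(P(X),M)$. We use the comparison theorem and the horseshoe lemma for exact categories freely \cite[Section 12]{B}. The \textit{injective dimension} $\injdim_RM$ is the least $e\ge0$ such that $\Ext_R^{e+1}(-,M)=0$, or $\infty$ if there is none. By dimension shifting in the first variable, $\Ext_R^j(-,M)=0$ for all $j>\injdim_RM$.

\begin{lemma}\label{lem:comparison}
One can choose, for each morphism $f:X\to Y$, a chain map $P(f):P(X)\to P(Y)$ over $f$ whose components have norm at most $\|f\|$. If $f=f_1+\dots+f_l$ and $B=\|f\|+\sum_i\|f_i\|$, then
$$P(f)-\sum_iP(f_i)=\partial h+h\partial$$
for some morphisms $h_j:P_j(X)\to P_{j+1}(Y)$ with $\|h_j\|\le(j+1)B$.
\end{lemma}

\begin{proof}
All lifts are taken with no increase in norm. Let $P_0(f)$ lift the composite $P_0(X)\to X\to Y$, and let $P_{j+1}(f)$ lift $P_j(f)\partial:P_{j+1}(X)\to Z_{j+1}(Y)$.

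The chain map $\phi=P(f)-\sum_iP(f_i)$ lies over $0$, and $\|\phi_j\|\le B$. Inductively, $\phi_j-h_{j-1}\partial$ takes values in $Z_{j+1}(Y)$ and has norm at most $B+jB$. Let $h_j$ be a lift of it.
\end{proof}

\subsection{The division complex}
Fix a Banach module $M$. Consider the morphism
$$\nu:M'=\prod\nolimits^{\le1}_{n\ge1}M\longrightarrow M''=\prod\nolimits^{\le1}_{n\ge1}M_{1/n},\qquad(m_n)_n\mapsto(nm_n)_n.$$
If $\nu$ is an isomorphism, then multiplication by each $n$ is bijective on $M$, and $\|m/n\|\le\|\nu^{-1}\|\|m\|/n$. By Lemma \ref{lem:real}, $M$ is then real. We measure the failure of $\nu$ to be invertible by a mapping cone, which we write out one coordinate at a time.

\begin{construction}
For a Banach module $X$ and an integer $n\ge1$, let
$$\cA_n^j(X)=\Hom(P_j(X),M)\oplus\Hom(P_{j-1}(X),M),$$
with norm and differential
$$\|(a,b)\|_n=\max\{\|a\|,\|b\|/n\},\qquad d_n(a,b)=(a\partial,\ na-b\partial).$$
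This is a complex of complete normed groups, and $\|d_n\|\le2$. Let $\cA(X)$ be the complex $\prod^{\le1}_{n\ge1}\cA_n(X)$ of uniformly bounded sequences. Let $\cH^j(X)$ be its $j$th cohomology group, that is, the abstract group of cocycles modulo coboundaries.
\end{construction}

Define $s:\cA_n^j(X)\to\cA_n^{j-1}(X)$ by $s(a,b)=(b,0)$. Then $d_ns(a,b)=(b\partial,nb)$ and $sd_n(a,b)=(na-b\partial,0)$, so $d_ns+sd_n=n$. In particular, for every cocycle $y\in\cA_n^j(X)$,
\begin{equation}\label{eq:torsion}
ny=d_n(sy)\qquad\text{and}\qquad\|sy\|_n\le n\|y\|_n.
\end{equation}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item A short exact sequence $0\to X\to Y\to Q\to0$ gives exact sequences $\cH^j(Y)\to\cH^j(X)\to\cH^{j+1}(Q)$.
\item If $\cH^0(X)=\cH^1(X)=0$ for all $X$, then $M$ is real.
\item If $\injdim_RM=e<\infty$, then $\cH^j(X)=0$ for all $X$ and all $j\ge e+2$.
\end{enumerate}
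\end{lemma}

\begin{proof}
We have $\cA^j(X)=\Hom(P_j(X),M')\oplus\Hom(P_{j-1}(X),M'')$. Up to a shift and signs, $\cA(X)$ is thus the cone of $\Hom(P(X),\nu)$. By the comparison theorem its cohomology is functorial in $X$, and may be computed from any projective resolution. So (1) follows from the horseshoe lemma.

The cone gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\cH^j(X)\to\Ext_R^j(X,M')\xrightarrow{\ \nu\ }\Ext_R^j(X,M'')\to\cH^{j+1}(X)\to\cdots.
\end{equation}
Under the hypothesis of (2), $\Hom(X,\nu)$ is therefore bijective for all $X$. Hence $\nu$ is an isomorphism, and $M$ is real.

Let $(\delta_n)$ be any sequence of positive numbers. Since elements of $Z_j(X)$ lift with no increase in norm, $\coprod_n^{\le1}P(X)_{\delta_n}$ is a projective resolution of $\coprod_n^{\le1}X_{\delta_n}$. It follows that
$$\Ext_R^j\Big(X,\prod\nolimits_n^{\le1}M_{1/\delta_n}\Big)\cong\Ext_R^j\Big(\coprod\nolimits_n^{\le1}X_{\delta_n},M\Big).$$
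Under the hypothesis of (3), both $M'$ and $M''$ thus have injective dimension at most $e$. The claim now follows from \eqref{eq:les}.
\end{proof}

\subsection{Restriction to the constant functions}
The following is the main step.

\begin{proposition}\label{prop:restriction}
Let $X$ be a Banach module, let $j\ge0$, and let $\Lambda$ be large for the set $\Hom(P_j(X),M)\oplus\Hom(P_{j-1}(X),M)$. Then the restriction map
$$\cH^j(L_\Lambda(X))\to\cH^j(X)$$
is zero.
\end{proposition}

\begin{proof}
Put $Y=L_\Lambda(X)$. For $g\in S_\Lambda(\ZZ)$, let $\mu_g:X\to Y$ be the morphism $x\mapsto gx$. It is additive in $g$, it satisfies $\|\mu_g\|\le\|g\|$, and $\mu_1$ is the inclusion.

Let $(c_n)_n$ be a cocycle in $\cA^j(Y)$, with $\|c_n\|_n\le\gamma$ for all $n$. Fix $n$, write $c_n=(a,b)$, and define
$$T(g)=\big(aP_j(\mu_g),\ bP_{j-1}(\mu_g)\big)\in\cA_n^j(X).$$
Each $T(g)$ is a cocycle, and $\|T(g)\|_n\le\gamma\|g\|$. The restriction of $c_n$ to $X$ is $T(1)$. We will find $v\in\cA_n^{j-1}(X)$ with
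\begin{equation}\label{eq:goal}
T(1)=d_nv\qquad\text{and}\qquad\|v\|_n\le4(3j+1)\gamma.
\end{equation}
As the bound is independent of $n$, this will prove the proposition.

\smallskip
\textit{Step 1: $T$ is additive up to controlled coboundaries.}
Let $g=g_{(1)}+\dots+g_{(l)}$. Put $\phi=P(\mu_g)-\sum_iP(\mu_{g_{(i)}})$, and write $\phi=\partial h+h\partial$ as in Lemma \ref{lem:comparison}. The cocycle condition says that $a\partial=0$ and $b\partial=na$. Therefore
$$a\phi_j=ah_{j-1}\partial,\qquad b\phi_{j-1}=nah_{j-1}+bh_{j-2}\partial.$$
With $w=(ah_{j-1},-bh_{j-2})$, this gives
\begin{equation}\label{eq:additive}
T(g)-\sum_iT(g_{(i)})=d_nw,\qquad\|w\|_n\le j\gamma\Big(\|g\|+\sum_i\|g_{(i)}\|\Big).
\end{equation}
Note that the constant does not depend on the number $l$ of summands.

\smallskip
\textit{Step 2: shrinking a step function.}
We claim that for every $g\in S_\Lambda(\ZZ)$ there are $g'\in S_\Lambda(\ZZ)$ and $u\in\cA_n^{j-1}(X)$ with
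\begin{equation}\label{eq:shrink}
\|g'\|\le\tfrac34\|g\|,\qquad T(g)-T(g')=d_nu,\qquad\|u\|_n\le(3j+1)\gamma\|g\|.
\end{equation}
Let $g$ depend only on the coordinates in the finite set $\Lambda_0$. The map $\alpha\mapsto T(\xi_{\alpha,n}g)$ on $\Lambda\setminus\Lambda_0$ has an infinite fibre. Choose distinct $\alpha_1,\dots,\alpha_n$ in this fibre, and write $\xi_i=\xi_{\alpha_i,n}$. Let $y$ be the common value of the $T(\xi_ig)$. By independence $\|\xi_ig\|=\|g\|/n$, so $y$ is a cocycle with $\|y\|_n\le\gamma\|g\|/n$.

Put $\zeta=1-\sum_{i=1}^n\xi_i$ and $g'=\zeta g$. The function $\zeta$ has mean zero. Its only positive value is $1$, which it takes with probability $(1-\frac1n)^n$. Hence
$$\int_\Omega|\zeta|=2\Big(1-\frac1n\Big)^n\le2\exp(-1)<\frac34.$$
By independence again, $\|g'\|\le\frac34\|g\|$.

Now apply \eqref{eq:additive} to the decomposition $g=g'+\sum_i\xi_ig$. We obtain
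$$T(g)-T(g')-ny=d_nw,\qquad\|w\|_n\le3j\gamma\|g\|.$$
By \eqref{eq:torsion} we have $ny=d_n(sy)$ and $\|sy\|_n\le\gamma\|g\|$. So $u=w+sy$ satisfies \eqref{eq:shrink}.

\smallskip
\textit{Step 3: iteration.}
Start from $g_0=1$ and apply Step 2 repeatedly. This gives $g_k$ and $u_k$ with
$$\|g_k\|\le(\tfrac34)^k,\qquad T(g_k)-T(g_{k+1})=d_nu_k,\qquad\|u_k\|_n\le(3j+1)\gamma(\tfrac34)^k.$$
The series $v=\sum_{k\ge0}u_k$ converges in the complete group $\cA_n^{j-1}(X)$. Since $T(g_k)\to0$ and $d_n$ is continuous, $v$ satisfies \eqref{eq:goal}.
\end{proof}

\subsection{Modules of finite injective dimension}

\begin{theorem}\label{thm:dimension}
Let $M$ be a Banach module over a Banach ring $R$.
\begin{enumerate}
\item If $M$ has finite injective dimension, then $M$ is real.
\item If $M$ is real, then $\Ext_R^j(X,M)\cong\Ext_{R_{\RR}}^j(X_{\RR},M_{\RR})$ for all $X$ and $j$, and $\injdim_RM=\injdim_{R_{\RR}}M_{\RR}$.
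\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given $X$ and $j\ge0$, Proposition \ref{prop:restriction} and Lemma \ref{lem:formal} (1) provide a set $\Lambda$ and an injection
$$\cH^j(X)\hookrightarrow\cH^{j+1}(L_\Lambda(X)/X).$$
Thus if $\cH^{j+1}$ vanishes on all Banach modules, so does $\cH^j$. By Lemma \ref{lem:formal} (3) and descending induction, every $\cH^j$ vanishes. Hence $M$ is real, by Lemma \ref{lem:formal} (2).

(2) By Lemma \ref{lem:realification} (1), and the density of the image of $R\otimes\QQ$ in $R_{\RR}$, the functor $(-)_{\RR}:\Ban_R\to\Ban_{R_{\RR}}$ is left adjoint to restriction of scalars. It therefore preserves cokernels. It preserves admissible monomorphisms by Lemma \ref{lem:realification} (2), so it is exact. It also preserves projectives, because its right adjoint is exact.

Consequently $P(X)_{\RR}$ is a projective resolution of $X_{\RR}$. Since $M\cong M_{\RR}$, the adjunction gives the isomorphism of $\Ext$ groups. Every Banach $R_{\RR}$-module $V$ is a real Banach space, so $V\cong V_{\RR}$. The equality of dimensions follows.
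\end{proof}

\begin{corollary}\label{cor:infinite}
Suppose that $|n\cdot1_R|<n$ for some integer $n\ge1$. Then every non-zero object of $\Ban_R$ has infinite injective dimension.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:nonzero}, $M_{\RR}=0$ for every $M$.
\end{proof}

\begin{example}
The groups $\ZZ$, $\RR/\ZZ$, $\ZZ_p$, and $\QQ_p$, with their usual norms, are not real. They therefore have infinite injective dimension in $\Ban_{\ZZ}$. So does every non-zero finite normed group.
\end{example}

\begin{example}
Let $0<p<1$, and let $R$ be $\RR$ or $\mathbb C$ with the norm $|-|^p$. Raising a $p$-norm to the power $p$ identifies the category of $p$-Banach spaces with $\Ban_R$. Since $2^p<2$, Corollary \ref{cor:infinite} applies. Thus, for every non-zero $p$-Banach space $M$ and every $j\ge1$, there is a $p$-Banach space $X$ with $\Ext^j(X,M)\ne0$ in the category of $p$-Banach spaces. The case $j=1$ is the theorem of \cite{CGK} quoted in the introduction.
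\end{example}

\end{document}
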